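\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}
\newcommand{\ee}{\mathsf e}
\newcommand{\vv}{\mathsf v}
\newcommand{\xx}{\mathsf x}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\TV}{\mathrm{TV}}

\title{Low-Degree Implications for Planted Subgraphs\\ of Polynomial Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bound on the low-degree likelihood ratio is usually read as evidence of hardness, but in some models it provably rules out every test once noise is added. Chen and Li (2026) established this for a graph $\Gamma_n$ planted in $G(n,c/n)$, provided that the degree-$D_n$ advantage vanishes and $\Gamma_n$ has treewidth $o(D_n/\log n)$. They left open whether this treewidth condition is sharp.

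We show that it can be relaxed by a power of $n$. For $c>1$ and noise rate $\varepsilon$, put $r_*=\log\frac1{1-\varepsilon}/\log c$. If $D_n\ge C\log n$ and the treewidth is at most $D_nn^r$ with $r<r_*/12$, then the total variation distance after noise is at most half the degree-$D_n$ advantage, up to $o(1)$, and bounded advantage implies contiguity. If treewidth is replaced by component size, every $r<r_*$ works. In particular, no structural assumption is needed when $c(1-\varepsilon)^2<1$. Both statements fail at exponent $(1+o(1))r_*$ as $c\to\infty$ or $\varepsilon\to0$.

The proof splits each large Fourier support into a rigid skeleton and a flexible remainder. Treewidth leaves so few possible skeletons that noise destroys all the large ones. A weighted sunflower argument controls the remainder without a loss of $n$ per shared vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

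The low-degree method studies a testing problem through the projection $L^{\le D}$ of its likelihood ratio onto polynomials of degree at most $D$. The quantity $(\|L^{\le D}\|^2-1)^{1/2}$, with the norm taken in $L^2$ of the null law, is the \emph{degree-$D$ advantage}. Hopkins \cite{Hop} conjectured that, for sufficiently symmetric problems, bounded advantage at a degree slightly above $\log n$ rules out efficient tests on noisy inputs. General forms of this prediction are now known to be false \cite{BHJK,Mao}. It is therefore useful to know the models in which a low-degree bound has unconditional consequences.

Hsieh, Kane, Kothari, Li, Mohanty, and Tiegel \cite{HKKLMT} gave such a result for permutation-invariant Boolean vectors: vanishing advantage forces closeness in total variation after noise. Chen and Li \cite{CL} proved an analogue for a fixed graph planted in $G(n,c/n)$. For $c\le1$ they need only $D=\omega(\log n)$. For $c>1$ they require treewidth $o(D/\log n)$, and they give a counterexample with polynomially many vertices when $c$ is large. At degree $(\log n)^2$, for instance, this leaves the range between logarithmic and polynomial treewidth undecided.

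We show that the implication continues to hold up to polynomial treewidth. For large $c$ or small noise, we also determine the exponent up to an absolute constant.

\subsection{The Planted-Subgraph Model and Main Results}

Fix $c>0$ and $\varepsilon\in(0,1)$, and write $p=1-\varepsilon$ and $Q_n=G(n,c/n)$. Let $\Gamma_n$ be a deterministic simple graph on at most $n$ vertices. The planted law $P_n$ is that of the union of a sample from $Q_n$ with an independent, uniformly placed copy of $\Gamma_n$. The noise operator $T_\varepsilon$ redraws each edge indicator from the null with probability $\varepsilon$, independently. Thus $T_\varepsilon P_n$ is obtained by keeping each edge of $\Gamma_n$ with probability $p$ and planting the result. Put $L_n=dP_n/dQ_n$ and $L_{n,\varepsilon}=d(T_\varepsilon P_n)/dQ_n$. Our standing hypothesis is
\begin{equation}\label{eq:hyp}
 \|L_n^{\le D_n}\|_{L^2(Q_n)}=O(1).
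\end{equation}
The results are governed by the exponent
\[
 r_*=\frac{\log(1/p)}{\log c}\quad\text{for }c>1,\qquad r_*=\infty\quad\text{for }c\le1.
\]

\begin{theorem}[Polynomial Treewidth]\label{thm:main}
Fix $0\le r<r_*/12$. There is a constant $C=C(c,\varepsilon,r)$ with the following property. If $D_n\ge C\log n$, \eqref{eq:hyp} holds, and
\[
 \tw(\Gamma_n)\le D_n\,n^{r},
\]
then there are distributions $\widetilde P_n$ such that
\begin{equation}\label{eq:concl}
 \|\widetilde P_n-T_\varepsilon P_n\|_{\TV}=o(1),\qquad
 \Bigl\|\frac{d\widetilde P_n}{dQ_n}\Bigr\|_{L^2(Q_n)}^2\le\|L_n^{\le D_n}\|_{L^2(Q_n)}^2+o(1).
\end{equation}
Consequently, $T_\varepsilon P_n$ is contiguous to $Q_n$, and
\begin{equation}\label{eq:tv}
 \|T_\varepsilon P_n-Q_n\|_{\TV}\le\tfrac12\sqrt{\|L_n^{\le D_n}\|_{L^2(Q_n)}^2-1}+o(1).
\end{equation}
\end{theorem}

\paragraph{Consequences of Theorem \ref{thm:main}.}
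When the advantage vanishes, \eqref{eq:tv} shows that no test has nonvanishing advantage after noise. The case $r=0$ already contains the total variation statement of \cite[Theorem 1.1]{CL}. The case $c\le1$, $r=1$ contains \cite[Theorem 1.2]{CL}. For $c>1$ and every $D_n\ge C\log n$, the permitted treewidth grows by a factor $n^r\log n$. When the advantage is merely bounded, contiguity excludes every test whose two error probabilities both vanish.

If component size is used in place of treewidth, the factor $12$ disappears.

\begin{theorem}[Small Components and Moderate Density]\label{thm:size}
Fix $0\le r<r_*$. There is a constant $C=C(c,\varepsilon,r)$ such that \eqref{eq:concl} and its consequences hold whenever $D_n\ge C\log n$, \eqref{eq:hyp} holds, and every component of $\Gamma_n$ has at most $D_nn^r$ vertices. If
\[
 c(1-\varepsilon)^2<1,
\]
then they hold for every sequence $\Gamma_n$ satisfying \eqref{eq:hyp} with $D_n\ge C(c,\varepsilon)\log n$.
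\end{theorem}

\begin{remark}[Sharpness]
Fix $\delta>0$. Suppose that $c$ is large given $\varepsilon$, or that $\varepsilon$ is small given $c>1$. Theorem \ref{thm:gap} gives graphs on $O(D_nn^{(1+\delta)r_*})$ vertices, whenever this is $o(\sqrt n)$, that have vanishing advantage and are detectable after noise. In these two limits the exponent of Theorem \ref{thm:size} is asymptotically optimal, and that of Theorem \ref{thm:main} is optimal up to a factor $12+o(1)$. We have not closed this last gap.

The passage to $\widetilde P_n$ is also necessary. Under their stronger hypothesis, Chen and Li obtain $\|L_{n,\varepsilon}\|=1+o(1)$. Theorem \ref{thm:gap} shows that for $c>1$ this norm can diverge at treewidth $O(D_nn^r)$, however small $r>0$ is.
\end{remark}

\subsection{Related Work}

\paragraph{Comparison with \cite{CL}.}
This is the closest earlier work, and to our knowledge the strongest earlier result on the question. We take from it the expansion in isomorphism triples, the bound obtained by restricting a triple to pieces (Lemma \ref{lem:base}), and the device of planting the empty graph on a rare event. Our appendix refines the construction in its Appendix A. The argument of \cite{CL} loses a factor $n$ at every vertex shared by two pieces, and this is the loss that we avoid.

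\paragraph{Truncated Moments.}
Discarding rare dense subgraphs before computing a second moment is a standard step; see \cite{DD} for statistical thresholds and \cite{DMW,DDL} for low-degree bounds. Those papers treat specific random models. Here the planted graph is arbitrary, so the event to be discarded must be extracted from \eqref{eq:hyp}.

\paragraph{Sunflowers and Containers.}
The principle that many extensions of a root set contain many disjoint ones appears in Spencer's work on extension counts \cite{Spe} and in the spread approach to sunflowers \cite{ALWZ}. Describing an object by a short, adaptively chosen list of its vertices goes back to Kleitman and Winston \cite{KW} and underlies the container method \cite{BMS,ST}. We adapt both ideas to Fourier weights.

\paragraph{Planted-Subgraph Detection.}
Massouli\'e, Stephan, and Towsley \cite{MST} find detection thresholds for several families of trees in $G(n,c/n)$. Elimelech and Huleihel \cite{EH} treat general planted graphs through parameters such as maximum degree and density. As in \cite{CL}, our input is a low-degree bound instead.

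\section{Technical Overview}

This section is informal and is not used in the proofs. Take $c>1$ and let $g=\log n/\log c$.

\subsection{Excess and Shared Vertices}
A subgraph $F$ enters the second moment with weight $n^Xc^{-\ee(F)}$, where $X=\ee(F)-\vv(F)$ is its excess. Hence \eqref{eq:hyp} forces a small subgraph to have at least about $g$ edges per unit of excess. Those $g$ edges all survive the noise with probability $p^g=n^{-r_*}$.

Graphs with very many edges per unit of excess are handled as in \cite{CL}. We cut each remaining graph into parts with $\Theta(D_n)$ edges. There may be about $6X$ shared vertices, counted with multiplicity, and the noise cannot pay a factor $n$ for each. However, treewidth allows us to list all of them in only about $n^{6rX}$ ways.

\subsection{Ears and Skeletons}
Call the shared vertices pins, and consider all the ways of attaching a part to them. If these have large total weight and rarely overlap, then the union of several of them contradicts \eqref{eq:hyp}. So either the weight is small, or most of it passes through a small set of vertices determined by the pins. In the second case we pin some of those vertices and repeat.

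At the end, the part consists of a system of \emph{ears}, whose total weight is small, and a \emph{skeleton} of short paths between pins. The skeleton is almost determined by the original shared vertices.

\subsection{Spending the Noise}
There are about $n^{6rX}$ skeletons, and one with $gX/2$ edges survives with probability $n^{-r_*X/2}$. If $12r<r_*$, we may therefore assume that the ears carry half of the excess. The noise on the ears then contributes $n^{-r_*X}$ to the second moment. This pays for describing both copies of $F$, at cost $n^{12rX}$.

\section{Preliminaries}

\subsection{Notation and Conventions}
We write $\Gamma=\Gamma_n$ and $D=D_n$, and we delete the isolated vertices of $\Gamma$. Logarithms are natural unless a base is shown. For a graph $F$, let $\vv(F)$ and $\ee(F)$ count its vertices and edges, and put
\[
 \xx(F)=\ee(F)-\vv(F),\qquad w(F)=n^{\xx(F)}c^{-\ee(F)}.
\]
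We call $\xx(F)$ the \emph{excess}. Subgraphs of $\Gamma$ are always concrete subgraphs, not isomorphism classes. We take $n$ large, and asymptotic terms depend only on the fixed constants and on the bound in \eqref{eq:hyp}. We often use $\sum_{i\le j}\binom Ki\le(eK/j)^j$ for $1\le j\le K$.

Fix $b>1$ with $b\ge c$, and set
\[
 g=\frac{\log n}{\log b},\qquad r_b=\frac{\log(1/p)}{\log b},\qquad\text{so that}\quad b^g=n,\quad p^g=n^{-r_b}.
\]
For $c>1$ we take $b=c$. For $c\le1$ we take $b$ close enough to $1$ that $r_b$ is as large as required.

\subsection{Fourier Expansion}
Following \cite{CL}, a \emph{triple} $(F,F',\psi)$ consists of two subgraphs of $\Gamma$ and an isomorphism $\psi:F\to F'$. Unless stated otherwise, these graphs have no isolated vertices, and the empty triple is included.

Plant a random subgraph $H$ of $\Gamma$ by a uniform injection $\phi$. By the calculation in \cite[Section 3.3]{CL}, the Fourier coefficient of the likelihood ratio at an edge set $S$ is $(n/c-1)^{|S|/2}\,\mathbb P[S\subseteq\phi(E(H))]$. Grouping the sets $S$ by isomorphism type, the squared $L^2(Q_n)$ norm of the likelihood ratio is
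\begin{equation}\label{eq:fourier}
 \sum_{(F,F',\psi)}\mathbb P[F\subseteq H]\,\mathbb P[F'\subseteq H]\,\frac{(n/c-1)^{\ee(F)}}{(n)_{\vv(F)}},
\end{equation}
where $(n)_v=n(n-1)\cdots(n-v+1)$. The terms with $\ee(F)\le D$ give the squared norm of the degree-$D$ projection.

With $H=\Gamma$, the one-edge terms and \eqref{eq:hyp} show that $\ee(\Gamma)=O(\sqrt n)$. The fraction in \eqref{eq:fourier} is then $\Theta(w(F))$. Allowing isolated vertices multiplies the sum of $w(F)$ over triples by at most $\exp(\vv(\Gamma)^2/n)=O(1)$. Hence there is a constant $\Lambda\ge1$ with
\begin{equation}\label{eq:Lambda}
 \sum_{(F,F',\psi):\ \ee(F)\le D}w(F)\le\Lambda,\qquad\text{isolated vertices allowed.}
\end{equation}
The \emph{mass} of a family $\mathcal A$ of subgraphs without isolated vertices is
\[
 M(\mathcal A)=\sum_{(F,F',\psi):\ F,F'\in\mathcal A}p^{2\ee(F)}w(F).
\]

Sums of this kind are squared seminorms. Consider any finite collection of structures with an isomorphism-invariant weight $\omega>0$. Then
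\begin{equation}\label{eq:psd}
 \sum_{a,a'}f(a)f'(a')\,|\mathrm{Iso}(a,a')|\,\omega(a)
 =\sum_{\text{types }\alpha}|\mathrm{Aut}(\alpha)|\,\omega(\alpha)\sum_{a\in\alpha}f(a)\sum_{a'\in\alpha}f'(a').
\end{equation}
This form is positive semidefinite, so the Cauchy--Schwarz and triangle inequalities apply to it. In particular, $\sqrt M$ is subadditive.

\subsection{Local Consequences of the Low-Degree Bound}
Assume \eqref{eq:hyp} and $D\ge\log n$.

\begin{lemma}\label{lem:local}
Every $F\subseteq\Gamma$ with $\ee(F)\le D$ has $\xx(F)\le\ee(F)/g+o(1)$. The maximum degree of $\Gamma$ is less than $\log n$.
\end{lemma}
\begin{proof}
The triple $(F,F,\mathrm{id})$ gives $n^{\xx(F)}b^{-\ee(F)}\le\Lambda$. A star with $j=\lfloor\log n\rfloor$ edges would contribute $j!\,c^{-j}/n\to\infty$ to \eqref{eq:Lambda}.
\end{proof}

\begin{lemma}\label{lem:walks}
Let $0<\delta<1$, and let $\Pi$ be a set of $q\ge1$ vertices. Suppose that $\ell\le(1-\delta)g$ and $3q\ell\le\delta D$. Call a non-backtracking walk in $\Gamma$ a \emph{connection} if it has length at most $\ell$ and both ends in $\Pi$. Then at most $2^{12q/\delta}$ edge sets are unions of connections.
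\end{lemma}
\begin{proof}
Start with the edgeless graph $W$ on $\Pi$, and repeatedly add a connection not contained in $W$. Each new vertex meets at least two new edges, and some new edge meets an old vertex. So each step raises $\xx(W)$ by at least one. After $j\le3q/\delta$ steps, Lemma \ref{lem:local} gives
\[
 j-q\le\xx(W)\le(1-\delta)j+1,
\]
whence $j\le2q/\delta$. The process therefore stops, with $x:=\xx(W)\le3q/\delta$.

Vertices of $W$ outside $\Pi$ have degree at least two, so at most $2x+2q$ of them have larger degree. Suppressing the others leaves a multigraph with at most $3x+3q\le12q/\delta$ edges. A connection uses each of these edges entirely or not at all.
\end{proof}

\begin{lemma}\label{lem:ball}
Fix $0<\eta<1/4$ and put $\rho=\lfloor\eta g\rfloor$. If $D/\log n$ exceeds a constant depending on $\eta$ and $b$, then at most $n^{2\eta+o(1)}$ paths of length $\rho+1$ end at any given vertex.
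\end{lemma}
\begin{proof}
Suppose there are $K$ such paths, and let $j=\lceil1/\eta\rceil$. The union of a $j$-tuple of them is connected and has at most $j(\rho+1)\le D$ edges. Its weight is thus at least $n^{-1}b^{-j(\rho+1)}$. By Lemma \ref{lem:walks}, only $O(1)$ of the paths share a starting vertex, so each union comes from $O(\log n)^j$ tuples. Now \eqref{eq:Lambda} gives $K^j\le\Lambda\,n\,b^{j(\rho+1)}O(\log n)^j$. Take $j$-th roots.
\end{proof}

\section{Ears, Skeletons, and Proofs of the Main Results}\label{sec:main}

Until Section \ref{sec:size} we assume the hypotheses of Theorem \ref{thm:main}. Since $\tw(\Gamma)\le n$, we may assume $r\le1$. We have $12r<r_b$, and we choose constants in the following order. First put
\[
 A=\max\Bigl\{\frac4{\log(1/p)},\frac1{\log b}\Bigr\},\qquad A'=A+\frac6{\log b}.
\]
Next choose $0<\eta\le1/400$ so small that
\begin{equation}\label{eq:eta}
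 12r+14\eta\le\bigl(2(1-17\eta)r_b-14\eta\bigr)\bigl(\tfrac12-11\eta\bigr).
\end{equation}
Then fix an integer $s\ge\max\{108,\,21A'\eta^{-2}\log b\}$, and set
\[
 \rho=\lfloor\eta g\rfloor,\qquad g'=(1-17\eta)g,\qquad N=\lfloor D/s\rfloor.
\]
Finally, take $C$ large enough that $N\ge3A'\eta^{-1}\log n$ and that Lemma \ref{lem:ball} applies.

\subsection{Graphs of Small Excess}
A connected graph $F\subseteq\Gamma$ is \emph{tangled} if
\[
 \ee(F)>D\qquad\text{and}\qquad\ee(F)<A\,\xx(F)\log n.
\]
Graphs with no tangled component can be treated by the method of \cite{CL}.

\begin{lemma}\label{lem:base}
The family of subgraphs that have more than $D$ edges and no tangled component has mass $o(1)$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil A\log n\rceil$, so that $3\ell\le D$. We use the case of trees in \cite[Proposition 5.1]{CL}. It says that the edges of a tree $T$ with $\ee(T)\ge\ell$ can be partitioned into subgraphs $T_1,\dots,T_j$, each with between $\ell$ and $3\ell$ edges, such that $\sum_i\vv(T_i)\le\vv(T)+2(j-1)$.

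Let $F$ be in the family and have $k$ edges. Consider a component $F_0$ with more than $D$ edges. Detach one end of each edge outside a spanning tree, so that $F_0$ becomes a tree with $\ee(F_0)+1$ vertices. Partition this tree and restore the identifications. The total number of vertices in the pieces exceeds $\vv(F_0)$ by at most
\[
 \xx(F_0)+2\ee(F_0)/\ell\le3\ee(F_0)/(A\log n).
\]
Pack the other components into groups with at most $D$ edges, so that any two groups together have more than $D$ edges. Altogether $F$ is cut into at most $2k/\ell$ pieces $T_i$, each with at most $D$ edges, and $w(F)\le\exp(3k/A)\prod_iw(T_i)$.

A triple $(F,F',\psi)$ is determined by its restrictions to these pieces. By \eqref{eq:Lambda}, the graphs with $k$ edges therefore have mass at most
\[
 p^{2k}\exp(3k/A)\sum_{j\le2k/\ell}\Lambda^j\le p^k.
\]
Sum over $k>D$.
\end{proof}

\subsection{Decomposing a Tangled Graph}
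We state two lemmas here and prove them in Section \ref{sec:deferred}. The first is the only place where treewidth is used.

\begin{lemma}\label{lem:parts}
Every tangled graph $F$, of excess $X$, can be assigned an edge partition into subgraphs $J_1,\dots,J_m$ with the following properties. Here $R_i$ denotes the set of vertices of $J_i$ that also lie in another part.
\begin{enumerate}
\item We have $2\le m\le\eta X$ and $mN\le3A'X\log n$.
\item Each part is declared either \emph{regular} or \emph{exceptional}. A regular part has $\ee(J_i)\le N$ and $|R_i|\le2N/g$. An exceptional part has $|R_i|\le2$ and $\xx(J_i)+|R_i|\le1$.
\item As $F$ ranges over the tangled graphs of excess $X$, the list $(R_1,\dots,R_m)$ takes at most $n^{(6r+4\eta+o(1))X}$ values.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $\Pi\subseteq V(\Gamma)$, and call its elements \emph{pins}. An \emph{ear system} $E$ at $\Pi$ consists of a subgraph $G\subseteq\Gamma$, an \emph{interior} $U\subseteq V(G)$, and a finite sequence of \emph{legs} for each $y\in\Pi$. A leg at $y$ is a path of length $\rho+1$ that starts in $U$, has no other vertex in $U$, and ends at $y$. We require that the legs have distinct first edges, that every component of $G[U]$ contains the start of a leg, and that $G$ is the union of $G[U]$ and the legs.
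\end{definition}

Let $t(E)$ be the number of legs, and let $\ell(E)$ be the number of edges of $G$ that meet $U$. Put
\[
 \xi(E)=\ell(E)-|U|,\qquad\omega(E)=n^{\xi(E)-7\eta t(E)}c^{-\ell(E)}.
\]
An isomorphism of ear systems at $\Pi$ is a graph isomorphism that preserves interiors and maps the $i$-th leg at $y$ to the $i$-th leg at $y$, for all $i$ and $y$. With these isomorphisms and the weight $\omega$, formula \eqref{eq:psd} defines a seminorm $\|f\|$ on functions of ear systems. For a family $\mathcal E$ we write $\|\mathcal E\|=\|\mathbf 1_{\mathcal E}\|$.

\begin{lemma}\label{lem:ears}
For each $\Pi\subseteq V(\Gamma)$ with $|\Pi|\le6N/\rho$, there is a set $Z(\Pi)$ of at most $N\log^7n$ vertices with the following property. The family $\mathcal E(\Pi)$ of ear systems at $\Pi$ with $\ee(G)\le N$ and $|U\cap Z(\Pi)|\le N/\log^4n$ satisfies
\[
 \|\mathcal E(\Pi)\|^2\le\exp\bigl(\eta N/(3A')\bigr).
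\]
\end{lemma}

We now process a tangled graph $F$ of excess $X$. All choices are made by a fixed rule, except where we explicitly allow every choice. Since $F$ is connected and $m\ge2$, every component of $J_i$ meets $R_i$.

\paragraph{Pins.}
In a regular part $J_i$, start with $\Pi_i=R_i$ and repeat the following round, measuring distances in $J_i$.

Let $B_i$ be the set of vertices within distance $\rho$ of $\Pi_i$. Call a component of $J_i-B_i$ \emph{pendant} if it is a tree joined to $B_i$ by exactly one edge. Let $U_i$ be the set of vertices in the non-pendant components. If $|U_i\cap Z(\Pi_i)|\le N/\log^4n$, stop. Otherwise, add to $\Pi_i$ a maximal subset of $U_i\cap Z(\Pi_i)$ whose pairwise distances exceed $\rho$.

The balls of radius $\lfloor\rho/2\rfloor$ around the added pins are disjoint, and each has at least $\rho/2$ vertices. As $\vv(J_i)\le2N$, at most $4N/\rho$ pins are added. Thus $|\Pi_i|\le6N/\rho$ throughout, and $Z(\Pi_i)$ is always defined. Each round that adds pins enlarges $B_i$ by more than $N/\log^4n$ vertices, so there are at most $2\log^4n$ such rounds.

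\paragraph{Skeleton.}
Once the procedure has stopped, join each vertex of $B_i\setminus\Pi_i$ to a neighbor that is closer to $\Pi_i$. This gives a forest rooted at the pins. Each other edge of $J_i[B_i]$, together with the forest paths from its two ends, forms a non-backtracking walk of length at most $2\rho+1$ with both ends in $\Pi_i$. Let $S_i$ be the union of these walks. Repeatedly deleting leaves outside $\Pi_i$ from $J_i-U_i$ produces $S_i\cup\Pi_i$.

For an exceptional part, put $\Pi_i=R_i$ and let $U_i$ and $S_i$ be empty. Define
\[
 \Pi=\bigcup_i\Pi_i,\qquad U=\bigcup_iU_i,\qquad S(F)=\bigcup_iS_i.
\]
We call $S(F)$ the \emph{skeleton} of $F$. The \emph{record} of $F$ consists of $X$, the types of the parts, and the list $(R_i,\Pi_i,S_i)_{i\le m}$. By Lemma \ref{lem:parts}(a), $|\Pi|\le6mN/\rho+2m=O(X)$.

\paragraph{Ears.}
Every vertex shared by two parts is a pin, so a shortest path in $F$ from a vertex of $J_i$ to $\Pi$ stays in $J_i$. Hence $U$ is a union of non-pendant components of $F-B$, where $B$ is the ball of radius $\rho$ around $\Pi$ in $F$.

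Extend each edge leaving $U$ by a shortest path to $\Pi$, and order the resulting legs at each pin. For every choice of paths and orders, these legs and $F[U]$ form an ear system at $\Pi$, which we call an \emph{ear system of $F$}. This notion depends only on $(F,\Pi,U)$. By the stopping rule, each such system $E$ splits into systems $E_i\in\mathcal E(\Pi_i)$, one for each regular part, and $\omega(E)=\prod_i\omega(E_i)$. The numbers $t,\ell,\xi$ of $E$ do not depend on the choices, and
\begin{equation}\label{eq:split}
 \ee(F-U)=\ee(F)-\ell,\qquad\xx(F-U)=X-\xi.
\end{equation}

\begin{lemma}\label{lem:record}
The following statements hold for tangled graphs $F$ of excess $X$.
\begin{enumerate}
\item There are at most $n^{(6r+5\eta)X}$ records.
\item We have $\xx(S(F))\ge X-\xi-m$.
\item The graph $F-B$ has $O(X)$ non-pendant components, and $t\le2\xi=O(X)$.
\item We have $\ell\ge g\bigl((1-14\eta)\xi-\eta X\bigr)$.
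\item For a record $\sigma$, let $\mathcal E_\sigma$ be the family of all ear systems of graphs with record $\sigma$. Then $\|\mathcal E_\sigma\|^2\le n^{\eta X+o(X)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $R_i$, the set $\Pi_i$ is determined by naming, for each added pin, its round and its position in the current set $Z(\Pi_i)$. This is a choice of at most $4N/\rho$ elements from a set of size at most $2N\log^{11}n$, so there are $\exp(o(N))$ possibilities.

Given $\Pi_i$, apply Lemma \ref{lem:walks} with $\delta=1/2$ and length $2\rho+1$. Its hypothesis holds because $108N\le D$. It leaves $2^{24|\Pi_i|}=\exp(o(N))$ possibilities for $S_i$. Since $mN=O(X\log n)$, these factors and the types of the parts contribute $n^{o(X)}$ in total. Combine this with Lemma \ref{lem:parts}(c).

(b) Start from $F-U$. Removing the edges and unshared vertices of an exceptional part lowers the excess by at most one. Deleting leaves and isolated vertices does not lower it. These operations lead to $S(F)$.

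(c) Consider a non-pendant component with $t_0$ edges to $B$. Deleting it lowers the excess by an integer that is at least $\max\{1,t_0-1\}\ge t_0/2$. This gives $t\le2\xi$. After all such components are deleted, every remaining component contains a pin, so the excess is at least $-|\Pi|$. The total decrease is thus at most $X+|\Pi|=O(X)$.

(d) By Lemmas \ref{lem:ears} and \ref{lem:parts}(a), with the product taken over regular parts,
\begin{equation}\label{eq:product}
 \prod_i\|\mathcal E(\Pi_i)\|^2\le n^{\eta X}.
\end{equation}
Identity isomorphisms then give $\omega(E)\le n^{\eta X}$, and hence $\xi-7\eta t-\ell/g\le\eta X$. Now use $t\le2\xi$.

(e) Fix a splitting $(E_i)$ of each $E\in\mathcal E_\sigma$. Its \emph{profile} lists, for each pin, the indices $i$ to which the successive legs at that pin belong. By the degree bound, a pin lies in fewer than $\log n$ of the sets $\Pi_i$. There are therefore $(\log n)^{O(X)}$ profiles.

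Every component of an interior has a leg. So an isomorphism between two systems with the same profile restricts to isomorphisms between their $i$-th subsystems. The profile and these restrictions determine the two systems and the isomorphism. Each profile class thus has squared norm at most \eqref{eq:product}, and the triangle inequality finishes the proof.
\end{proof}

\subsection{The Truncation}
A subgraph $S\subseteq\Gamma$ is \emph{forbidden} if it is the skeleton of some tangled graph $F$ and $\ee(S)\ge g\,\xx(F)/2$. A subgraph is \emph{admissible} if it contains no forbidden subgraph. Let $H$ be obtained by keeping each edge of $\Gamma$ independently with probability $p$.

\begin{lemma}\label{lem:event}
The graph $H$ is admissible with probability $1-o(1)$.
\end{lemma}
\begin{proof}
A record determines the skeleton, and \eqref{eq:eta} implies $6r+7\eta\le r_b/2$. So the failure probability is at most $\sum_{X\ge1}n^{(6r+5\eta)X}n^{-r_bX/2}=o(1)$.
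\end{proof}

Admissibility extends the sparsity in Lemma \ref{lem:local} to subgraphs of all sizes. This forces much of the excess into the ears.

\begin{lemma}\label{lem:gain}
Every admissible tangled graph of excess $X$ satisfies
\begin{equation}\label{eq:gain}
 \xi\ge\bigl(\tfrac12-11\eta\bigr)X\qquad\text{and}\qquad\ell\ge g'\xi.
\end{equation}
\end{lemma}
\begin{proof}
Call a graph $F$ \emph{sparse} if $\xx(F)\le\ee(F)/g'$. Suppose first that $F$ is admissible and tangled, and that all its proper subgraphs are sparse. By deleting one edge, we see that every $S\subseteq F$ has $\xx(S)\le\ee(S)/g'+1$. The skeleton of $F$ is not forbidden, so Lemma \ref{lem:record}(b) gives
\[
 X-\xi-m\le\frac{X}{2(1-17\eta)}+1\le\bigl(\tfrac12+9\eta\bigr)X+1.
\]
As $m+1\le2\eta X$, the first inequality in \eqref{eq:gain} follows. In particular $X\le3\xi$, and Lemma \ref{lem:record}(d) gives the second.

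It remains to show that all admissible graphs are sparse. Let $F$ be a counterexample that is minimal under inclusion. It is connected, with $\xx(F)\ge1$ and $\ee(F)<g'\xx(F)\le A\,\xx(F)\log n$. If $\ee(F)\le D$, then Lemma \ref{lem:local} gives $\xx(F)\le(1-17\eta)\xx(F)+o(1)$, which is impossible. Hence $F$ is tangled, and the previous paragraph applies. By \eqref{eq:split} and \eqref{eq:gain}, $F-U$ is a proper subgraph with
\[
 \xx(F-U)-\ee(F-U)/g'\ge\xx(F)-\ee(F)/g'>0.
\]
This contradicts minimality.
\end{proof}

\subsection{Planted Graphs of Polynomial Treewidth}
Let $\mathcal G$ be the family of admissible subgraphs without isolated vertices, including the empty graph. Let $\mathcal A\subseteq\mathcal G$ consist of those that have a tangled component.

\begin{lemma}\label{lem:contract}
We have $M(\mathcal A)=o(1)\cdot M(\mathcal G)$.
\end{lemma}
\begin{proof}
Choose a tangled component of each $F\in\mathcal A$. Give $F$ the record, the pins $\Pi$, the set $U(F)$, and the ear systems of that component. Let $\mathcal A_\sigma$ be the subfamily with record $\sigma$, and let $X$ be the excess in this record. The set $\Pi$ is the same throughout $\mathcal A_\sigma$. Call a triple in $\mathcal A_\sigma$ \emph{aligned} if $\psi(\Pi)=\Pi$ and $\psi(U(F))=U(F')$.

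We first reduce to aligned triples. Fix a representative $\widehat F$ of an isomorphism type, and let $I$ be the set of isomorphisms from $\widehat F$ onto members of $\mathcal A_\sigma$. Each element of $I$ pulls the pair $(\Pi,U)$ back to $\widehat F$. To specify a pullback, we choose a component with fewer than $AX\log n$ edges, then $O(X)$ of its vertices, and then some of the $O(X)$ non-pendant components that these vertices define. There are thus at most $n^{1+o(X)}$ pullbacks.

The map $(f,f')\mapsto(f\widehat F,f'\widehat F,f'f^{-1})$ from $I^2$ to the triples of this type is $|\mathrm{Aut}(\widehat F)|$-to-one. The triple is aligned exactly when the two pullbacks agree. By Cauchy--Schwarz, $M(\mathcal A_\sigma)$ is therefore at most $n^{1+o(X)}$ times the contribution of the aligned triples.

Given an aligned triple, choose an ear system $E$ of $F$. Its image $E'$ under $\psi$ is an ear system of $F'$. The triple is determined by two objects: its restriction $(F-U(F),F'-U(F'),\psi_0)$, and the isomorphism from $E$ to $E'$. The first is a triple in $\mathcal G$. Indeed, admissibility passes to subgraphs, and deleting $U$ isolates no vertex because $\rho\ge1$.

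By \eqref{eq:split}, the weight $p^{2\ee(F)}w(F)$ equals the corresponding weight of $F-U(F)$ multiplied by $p^{2\ell}n^{7\eta t}\omega(E)$. Using $t\le2\xi$, \eqref{eq:gain}, and \eqref{eq:eta}, we find
\[
 p^{2\ell}n^{7\eta t}\le n^{-(2(1-17\eta)r_b-14\eta)\xi}\le n^{-(12r+14\eta)X}.
\]

Now fix the restricted triple. The isomorphism from $E$ to $E'$ permutes the pins according to $\psi_0|_\Pi$. Relabel the pins of $E'$ by this permutation, which does not change the norm of a family. Cauchy--Schwarz in \eqref{eq:psd} then bounds the sum of $\omega(E)$ over all such isomorphisms by $\|\mathcal E_\sigma\|^2$. With Lemma \ref{lem:record}(e) and $1\le\eta X$, we obtain
\[
 M(\mathcal A_\sigma)\le n^{-(12r+12\eta-o(1))X}M(\mathcal G).
\]
Finally, subadditivity and Lemma \ref{lem:record}(a) give
\[
 \sqrt{M(\mathcal A)}\le\sum_{X\ge1}n^{(6r+5\eta)X}\,n^{-(6r+6\eta-o(1))X}\sqrt{M(\mathcal G)}=o(1)\sqrt{M(\mathcal G)}.\qedhere
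\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Divide $\mathcal G$ into the graphs with at most $D$ edges, the larger graphs with no tangled component, and $\mathcal A$. No triple joins two of these classes, so their masses add. By \eqref{eq:Lambda} and Lemmas \ref{lem:base} and \ref{lem:contract},
\[
 M(\mathcal G)\le\Lambda+o(1)+o(1)M(\mathcal G).
\]
As $M(\mathcal G)$ is finite, it is $O(1)$. The admissible graphs with more than $D$ edges therefore have mass $o(1)$.

Let $\widetilde H$ equal $H$ if $H$ is admissible, and let it be empty otherwise. Define $\widetilde P_n$ by planting $\widetilde H$. Lemma \ref{lem:event} gives the first part of \eqref{eq:concl}. We have $\mathbb P[F\subseteq\widetilde H]\le p^{\ee(F)}$, and this probability is zero unless $F$ is admissible. In \eqref{eq:fourier}, the terms with $\ee(F)\le D$ thus sum to at most $\|L_n^{\le D}\|^2$, and the remaining terms sum to $o(1)$. This proves the second part.

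Cauchy--Schwarz gives
\[
 \widetilde P_n(\Omega)\le\|d\widetilde P_n/dQ_n\|\sqrt{Q_n(\Omega)}
 \quad\text{and}\quad
 \|\widetilde P_n-Q_n\|_{\TV}\le\tfrac12\sqrt{\|d\widetilde P_n/dQ_n\|^2-1}
\]
for every event $\Omega$. Contiguity and \eqref{eq:tv} follow.
\end{proof}

\subsection{Small Components and Moderate Density}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{thm:size}]
We apply the noise in two rounds, and show that the first destroys all long paths. We have $r<r_b$. Choose $\delta\in(0,1)$ and a factorization $p=p_1p_2$, with $p_1,p_2<1$, such that
\[
 r':=(1-\delta)\log(1/p_1)/\log b>r.
\]
Put $\ell=\lfloor(1-\delta)g\rfloor$ and $q=\lfloor\delta D/(3\ell)\rfloor$. Increasing $C$ makes $q$ larger than any given constant, and $D/q=O(\log n)$.

A path with $(q-1)\ell$ edges is a union of connections for the set of its $q$ equally spaced vertices. That set lies in one component. By Lemma \ref{lem:walks}, the number of such paths is at most
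\[
 n\,(eDn^r/q)^q\,2^{12q/\delta}=n^{1+(r+o(1))q}.
\]
Let $H_1$ keep each edge with probability $p_1$. The expected number of these paths in $H_1$ is at most $n^{1+r'-(r'-r-o(1))q}$, which is $o(1)$ for large $C$.

With probability $1-o(1)$, then, $H_1$ has no path with $D$ edges. In that case the root paths of a depth-first search forest are the bags of a tree decomposition, and $\tw(H_1)<D$. By \eqref{eq:fourier}, the low-degree norm of $H_1$ is at most that of $\Gamma$. Apply Theorem \ref{thm:main} to each such $H_1$, with $r=0$ and noise rate $1-p_2$; its error terms are uniform. Average the resulting laws over $H_1$, using $Q_n$ for the remaining outcomes. Convexity gives \eqref{eq:concl}.

If $cp^2<1$, then $r_*>1/2$. Since \eqref{eq:hyp} forces $\vv(\Gamma)=O(\sqrt n)$, the first assertion applies with $r=1/2$.
\end{proof}

\section{Partitions and Ear Systems}\label{sec:deferred}

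We keep the assumptions and constants fixed at the start of Section \ref{sec:main}.

\subsection{Partitions with Few Possible Interfaces}

An \emph{elimination forest} of $\Gamma$ is a rooted forest on $V(\Gamma)$ in which the two ends of each edge of $\Gamma$ are ancestor and descendant. We count a vertex among its own ancestors. Every connected subgraph then has a \emph{top} vertex, which is an ancestor of all its vertices.

Recursive use of balanced separators gives an elimination forest in which each vertex has at most $h=(\tw(\Gamma)+1)(1+\log_2n)$ ancestors; see \cite{BGHK}. Fix such a forest and a depth-first preorder of it. The descendants of any vertex form an interval in this order.

\begin{proof}[Proof of Lemma \ref{lem:parts}]
The $2$-core of $F$ is connected and has excess $X\ge1$. Its branch vertices, those of degree at least three, divide it into at most $3X$ paths, some of which may be closed. Cut each path at its top vertex if that is an inner vertex. Call the resulting paths \emph{links}; there are between $2$ and $6X$ of them. Each link has an \emph{upper end}, which is an ancestor of its \emph{lower end}. The lower end is a branch vertex, and the two ends coincide if the link is closed.

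Assign each tree hanging from the $2$-core to a link containing its point of attachment. Different links, with their trees, meet only at common ends. Define the \emph{size} of a link to be $g$ plus its number of edges, including those of its trees. The total size exceeds $N$ and is at most $A'X\log n$.

List the links in the preorder of their lower ends. Starting from single links, merge two adjacent intervals of this list whenever their combined size is at most $N$. The final intervals are the parts $J_i$. We have $m\ge2$, and any two adjacent parts have combined size greater than $N$. Hence $mN\le3A'X\log n$, and the choice of $C$ gives $m\le\eta X$. This proves (a).

Declare a part regular if its size is at most $N$. It then has at most $N$ edges and at most $N/g$ links, so $|R_i|\le2N/g$. Any other part is a single link with its trees. It has either $\xx(J_i)=-1$ and $|R_i|\le2$, or $\xx(J_i)=0$ and $|R_i|\le1$. This proves (b).

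For (c), we first locate $R_i$. Let $a_i$ and $a_i'$ be the lower ends of the first and last links of $J_i$. A vertex $v\in R_i$ is an end of a link inside $J_i$ and of a link outside it. The lower ends of both links are descendants of $v$, so the interval of descendants of $v$ contains $a_i$ or $a_i'$. Thus $R_i$ lies among the at most $2h$ ancestors of $a_i$ and $a_i'$.

Next we show that
\begin{equation}\label{eq:incidences}
 \sum_i|R_i|\le6X+2m.
\end{equation}
Suppose that $u$ of the original paths were left uncut and $u'$ were cut. Consider the pairs $(i,v)$ with $v\in R_i$. In at most $u+2u'$ of them, $v$ is the upper end of a link of $J_i$. In every other pair, $v$ is the lower end of a link of $J_i$.

The links with lower end $v$ are consecutive, so they occupy $1+k_v$ parts, where $\sum_vk_v\le m$. The vertices with $k_v\ge1$ account for at most $2m$ of these other pairs. A vertex with $k_v=0$ accounts for at most one. Since such a vertex lies in a second part, it is also the upper end of a link, and that link is an uncut path because $v$ is a branch vertex. There are at most $u$ such vertices. The total is at most $2(u+u')+2m$, which gives \eqref{eq:incidences}.

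To specify $(R_1,\dots,R_m)$, first choose $m$ and the vertices $a_i,a_i'$, in at most $Xn^{2\eta X}$ ways. Then choose at most $(6+2\eta)X$ pairs $(i,v)$ from at most $2hm$ candidates. The treewidth hypothesis and (a) give $2hm\le Xn^{r+o(1)}$. So the second choice has at most $n^{(6+2\eta)rX+o(X)}$ outcomes. Since $r\le1$, this proves (c).
\end{proof}

\subsection{A Weighted Sunflower Bound}

\begin{proof}[Proof of Lemma \ref{lem:ears}]
Throughout this proof, ear systems are at $\Pi$ and have $\ee(G)\le N$. Put $\theta=\exp(-\log^3n)$ and $\kappa=\log^4n$. For $Z\subseteq V(\Gamma)$, let $f_Z(E)=\theta^{|U\cap Z|}$. Normalizing the terms of $\|f_Z\|^2$ gives a probability measure $\mu_Z$ on the isomorphisms $(E,E',\psi)$. Under this measure $E$ and $E'$ have the same law.

\paragraph{Step 1: Choosing $Z$.}
Start from $Z=\emptyset$. As long as $\|f_Z\|\ge1$ and some $v\notin Z$ has $\mu_Z(v\in U)\ge1/\kappa$, add such a vertex to $Z$. Each addition multiplies $\|f_Z\|^2$ by at most $1-1/(2\kappa)$.

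A system has at most $N$ edges and at most $N$ legs, each of length $O(\log n)$. Counting crudely, $\|f_\emptyset\|^2\le\exp(O(N\log^2n))$. The process therefore ends with $|Z|\le N\log^7n$. Take this set as $Z(\Pi)$, and write $f=f_Z$. By the definition of $\mathcal E(\Pi)$,
\begin{equation}\label{eq:untilt}
 \|\mathcal E(\Pi)\|^2\le\theta^{-2N/\kappa}\|f\|^2=\exp(o(N))\|f\|^2.
\end{equation}
If $\|f\|<1$, we are done. So assume that $\mu_Z(v\in U)<1/\kappa$ for all $v\notin Z$.

\paragraph{Step 2: Nearly disjoint tuples.}
In a tuple $(E_1,\dots,E_s)$ of systems, a \emph{clash} is a pair $(j,v)$ such that $v\in U_j\setminus Z$ and $v\in V(G_i)$ for some $i\ne j$. Put $d_0=16s^2N/\kappa$, and let $\mathcal S$ be the set of tuples with at most $d_0/2$ clashes.

Draw $s$ independent samples from $\mu_Z$. Each of the two resulting tuples has at most $2s^2N/\kappa$ clashes in expectation. By Markov's inequality, both lie in $\mathcal S$ with probability at least $1/2$. Equip tuples with coordinatewise isomorphisms and the product weight. In the seminorm \eqref{eq:psd}, we then have
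\begin{equation}\label{eq:tensor}
 \|f^{\otimes s}\mathbf 1_{\mathcal S}\|^2\ge\tfrac12\|f\|^{2s}.
\end{equation}

The \emph{leg data} $\tau$ of a tuple consist of the actual sequence of legs of each $E_j$ at each pin. Let $|\tau|$ be the total number of legs, and let $\mathcal S_\tau$ be the set of tuples in $\mathcal S$ with leg data $\tau$. We claim that
\begin{equation}\label{eq:fixedlegs}
 \|f^{\otimes s}\mathbf 1_{\mathcal S_\tau}\|^2\le2\Lambda\,\theta^{-d_0}n^{|\Pi|-6\eta|\tau|}.
\end{equation}

\paragraph{Step 3: Gluing.}
A term on the left of \eqref{eq:fixedlegs} is indexed by isomorphisms $(E_j,E_j',\psi_j)_{j\le s}$ between two tuples in $\mathcal S_\tau$. Each $\psi_j$ is the identity on the legs of $E_j$. The graph $K=\bigcup_j(G_j-U_j)$ is determined by $\tau$. It has at most $\rho|\tau|$ edges, and each of its components contains a pin. Hence
\[
 w(K)\ge n^{-|\Pi|}b^{-\rho|\tau|}\ge n^{-|\Pi|-\eta|\tau|}.
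\]

For each $j$, delete from $G_j$ every $v\in U_j$ such that $v$ or $\psi_j(v)$ lies in $Z$, or $(j,v)$ is a clash in the first tuple, or $(j,\psi_j(v))$ is a clash in the second. Delete $\psi_j(v)$ from $G_j'$ at the same time. If $d$ pairs $(j,v)$ are deleted, then
\[
 \prod_jf(E_j)f(E_j')\le\theta^{d-d_0}.
\]

Let $F$ and $F'$ be the unions of what remains of the $G_j$ and of the $G_j'$. A surviving interior vertex of one system lies in no other system of its tuple. So $F$ consists of $K$ together with disjoint additions from the $s$ systems, and likewise for $F'$. The maps $\psi_j$ therefore combine to an isomorphism $\psi:F\to F'$. Moreover $\ee(F)\le sN\le D$. Each deleted vertex has degree less than $\log n$, so
\[
 \prod_j\omega(E_j)\le n^{-7\eta|\tau|}\,\frac{w(F)}{w(K)}\,(n/c)^{d\log n}
 \le n^{|\Pi|-6\eta|\tau|}\,w(F)\exp(O(d\log^2n)).
\]

We next bound the number of terms that lead to a given triple $(F,F',\psi)$ and a given $d$. For each deleted pair $(j,v)$, write down $j$, $v$, $\psi_j(v)$, and the neighbors of $v$ in $G_j$. There are $\exp(O(d\log^2n))$ such lists.

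Each component of $F-V(K)$ lies in a single $U_j$. It contains either the start of a leg of $E_j$ or a $G_j$-neighbor of a vertex deleted from $U_j$. Its vertices lie in no other $G_i$, so $\tau$ and the list identify $j$. We thus recover every $E_j$ and $\psi_j$, and hence every $E_j'$.

By \eqref{eq:Lambda}, which allows isolated vertices, the left side of \eqref{eq:fixedlegs} is at most
\[
 \Lambda\,\theta^{-d_0}n^{|\Pi|-6\eta|\tau|}\sum_{d\ge0}\theta^d\exp(O(d\log^2n)).
\]
The last sum is at most $2$, which proves the claim.

\paragraph{Step 4: Summing over the legs.}
Leg data consist of $s|\Pi|$ sequences of paths with prescribed endpoints. By Lemma \ref{lem:ball},
\[
 \sum_\tau n^{-3\eta|\tau|}\le\Bigl(\sum_{i\ge0}n^{-(\eta-o(1))i}\Bigr)^{s|\Pi|}\le2^{s|\Pi|}.
\]
The triangle inequality, \eqref{eq:tensor}, and \eqref{eq:fixedlegs} now yield
\[
 \|f\|^{2s}\le4\Lambda\,\theta^{-d_0}n^{|\Pi|}4^{s|\Pi|}.
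\]
Since $|\Pi|\le6N/\rho$ and $d_0\log^3n=o(N)$, it follows that
\[
 \|f\|^2\le\exp\bigl((6+o(1))N\log b/(\eta s)\bigr).
\]
Combine this with \eqref{eq:untilt} and $s\ge21A'\eta^{-2}\log b$.
\end{proof}

\appendix
\section{Low-Degree--Statistical Gaps near the Exponent $r_*$}

We follow the plan of \cite[Appendix A]{CL}: prune a sparse random graph, bound its low-degree norm using its maximum degree, and detect it by searching for a dense subgraph. To locate the exponent, we tune the average degree, subdivide the edges, and keep track of the local sparsity constant.

\begin{theorem}\label{thm:gap}
Let $c>1$, and let $D_n\ge1$ and $r>0$ satisfy $D_nn^r=o(\sqrt n)$. In each of the following cases there are graphs $\Gamma_n$ on $O(D_nn^r)$ vertices with $\|L_n^{\le D_n}\|^2=1+o(1)$ and with the stated property.
\begin{enumerate}
\item Suppose that $r=(1+\delta)r_*$ for a fixed $\delta>0$, and that either $c\ge c_0(\delta,\varepsilon)$ or $\varepsilon\le\varepsilon_0(\delta,c)$. Then $\|T_\varepsilon P_n-Q_n\|_{\TV}=1-o(1)$.
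\item For arbitrary $\varepsilon$ and $r$, we have $\|L_{n,\varepsilon}\|_{L^2(Q_n)}\to\infty$.
\end{enumerate}
\end{theorem}

Put $m=\lceil Dn^r\rceil$. The construction starts from the following graph, whose existence is proved in Section \ref{sec:construction}.

\begin{lemma}\label{lem:basegraph}
Fix $\lambda>1$ and $p_0\in(1/\lambda,1]$. There are constants $\Delta\ge3$ and $a>0$, depending only on $\lambda$ and $p_0$, with the following property. Fix $r'\in(0,r)$ and put $g_0=r'\log n/\log\lambda$. Then for large $n$ there is a graph $G_0$ on $m$ vertices, of maximum degree at most $\Delta$, such that:
\begin{enumerate}
\item every connected subgraph $F$ with $\ee(F)\le D$ has $\xx(F)+1\le\ee(F)/g_0$;
\item keeping each edge with probability $p_0$ leaves a subgraph of excess at least $am$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

For a constant $k\ge1$, obtain $\Gamma$ by replacing each edge of $G_0$ with a path of length $k$. Then $\vv(\Gamma)=O(m)=o(\sqrt n)$.

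\subsection{The Low-Degree Norm}

\begin{lemma}\label{lem:examplelow}
Put $\Theta=\Delta!\,(k+1)^\Delta$. If
\begin{equation}\label{eq:examplecond}
 r^{-1}\log\lambda+\log\Theta<k\log c,
\end{equation}
and $r'$ is close enough to $r$, then $\|L_n^{\le D}\|^2=1+o(1)$.
\end{lemma}
\begin{proof}
Let $F\subseteq\Gamma$ be connected with $j\le D$ edges. Applying Lemma \ref{lem:basegraph}(a) to its $2$-core gives $\xx(F)+1\le j/(kg_0)$. Hence
\[
 w(F)\le n^{-1}\bigl(\lambda^{1/(r'k)}/c\bigr)^j.
\]

The graph $F$ contains at most $j/k+1$ vertices of $G_0$. If it contains one, it is determined by that vertex and by how far it extends along each subdivided edge at each vertex of $G_0$ that it reaches. Otherwise it is a subpath of a subdivided edge. So there are at most $\vv(\Gamma)(k+1)^{\Delta(j/k+2)}$ choices of $F$.

When we embed $F$ in $\Gamma$ along a spanning tree, choices arise only at the first vertex and at vertices mapped into $V(G_0)$. There are thus at most $\vv(\Gamma)(\Delta!)^{j/k+2}$ embeddings. The sum of $w$ over connected triples with between $1$ and $D$ edges is therefore at most
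\[
 \frac{\vv(\Gamma)^2\Theta^2}{n}\sum_{j\ge1}\Bigl(\frac{\Theta^{1/k}\lambda^{1/(r'k)}}c\Bigr)^j=o(1).
\]
A triple is determined by its restrictions to components, and $w$ is multiplicative over components. The sum over all nonempty triples with at most $D$ edges is thus bounded by a geometric series in this quantity, and is also $o(1)$. Now apply \eqref{eq:fourier}.
\end{proof}

\subsection{Detection after Noise}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(a) For large $c$, take $k=1$, $p_0=p$, and $\lambda=p^{-1-\delta/2}$. Then $\Theta$ does not depend on $c$, and $r^{-1}\log\lambda=\frac{1+\delta/2}{1+\delta}\log c$. So \eqref{eq:examplecond} holds once $c$ is large.

For small $\varepsilon$, take $k=\lfloor1/\log(1/p)\rfloor$, $p_0=\exp(-1)$, and $\lambda=\exp(1+\delta/2)$. Then $\log\Theta=O_\delta(\log(k+1))$ and $r^{-1}\log\lambda\le\frac{1+\delta/2}{1+\delta}(k+1)\log c$. So \eqref{eq:examplecond} holds once $\varepsilon$ is small.

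In both cases $p^k\ge p_0$, and subdivision preserves excess. With probability $1-o(1)$, the noisy planted graph therefore contains a subgraph on at most $\vv(\Gamma)$ vertices with excess at least $j=\lceil am\rceil$. Under $Q_n$, the probability that such a subgraph exists is at most
\[
 \sum_{1\le v\le\vv(\Gamma)}\binom nv\binom{\binom v2}{v+j}\Bigl(\frac cn\Bigr)^{v+j}
 \le\exp(O(m))\Bigl(\frac{ec\,\vv(\Gamma)}n\Bigr)^j=o(1).
\]
Searching for this subgraph is a test with vanishing total error.

(b) Take $\lambda=2$, $p_0=1$, and $k$ large enough for \eqref{eq:examplecond}. Then $\Gamma$ has a subgraph with $O(m)$ edges and excess at least $am$. Its identity triple contributes at least $n^{am}\exp(-O(m))\to\infty$ to \eqref{eq:fourier}.
\end{proof}

\subsection{Construction of the Base Graph}\label{sec:construction}

\begin{proof}[Proof of Lemma \ref{lem:basegraph}]
Sample $G\sim G(m,\lambda/m)$. If a connected graph violates (a), so does its $2$-core. We therefore count connected subgraphs of minimum degree at least two, with $\nu=\xx+1\in[1,D]$, that have at most $\nu g_0$ edges.

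Such a graph is a subdivision of a multigraph with $j\in[1,2\nu]$ vertices and $j+\nu-1\le3\nu$ edges. There are at most $m^j/j!$ choices for those vertices, $(9\nu)^{j+\nu}$ for the multigraph, and $O(g_0)^{3\nu}$ for the path lengths. If the graph has $\ell$ edges, there are at most $m^{\ell-j-\nu+1}$ choices for its other vertices, and it is present with probability $(\lambda/m)^\ell$. Since $\nu^j/j!\le\exp(\nu)$, the expected number of these subgraphs is at most
\[
 m\sum_{\nu=1}^{D}\Bigl(\frac{\lambda^{g_0}\,\nu\,O(\log^3n)}m\Bigr)^\nu
 \le m\sum_{\nu\ge1}n^{(r'-r+o(1))\nu}=o(m).
\]
With high probability, deleting $o(m)$ edges destroys all of them.

Keeping the edges of $G$ with probability $p_0$ gives $G(m,\lambda p_0/m)$, which is supercritical. For some $a=a(\lambda p_0)>0$, its giant component has excess at least $3am$ with high probability \cite{ER}. By the law of large numbers for the degree sequence, we can fix $\Delta$ so that, with high probability, at most $am$ edges of $G$ meet a vertex of degree greater than $\Delta$.

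Obtain $G_0$ by deleting these edges as well as the $o(m)$ edges above. The deletions lower the excess of any subgraph by at most $2am$. By averaging, some realization of $G$ has the property that a subgraph of excess at least $am$ survives with conditional probability $1-o(1)$.
\end{proof}

\end{document}
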